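# A Church–Rosser Theorem for the Cut-Elimination of Non-Wellfounded Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fair cut-elimination in non-wellfounded linear logic is known to converge, but different reductions have different limits. We determine how these limits are related. The statement that holds for finite proofs fails: a circular proof can have two distinct fair normal forms to which no rule permutation applies.

We prove that every proof of μLL∞, linear logic with fixed points, nevertheless has a *principal* normal form. Every other limit of multicut reduction is obtained from it by a strongly convergent sequence of at most ω rule permutations. Moreover, all fair limits have the same finite approximations up to permutation.

For the multiplicative-additive system μMALL∞ we extend the result to reductions of any ordinal length, with steps performed anywhere in the proof. This gives a Church–Rosser theorem modulo permutations. It also shows that a reduction with a cut-free limit can be compressed effectively, from its two ends alone.

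## 1 Introduction

Two questions come first for a rewriting system that is meant to compute: whether it reaches a result, and whether the result depends on the choices made along the way. For non-wellfounded proofs, the first has been studied for more than a decade. This paper answers the second for linear logic with fixed points.

**Cut-elimination as infinitary rewriting.** A non-wellfounded proof is a possibly infinite derivation subject to a global validity condition. Its cuts are eliminated by gathering the lowest ones into a *multicut* and pushing it upwards, so that a cut-free derivation appears in the limit [13]. Fair reductions converge to valid proofs in μMALL∞ [2] and in μLL∞ [18]. Other arguments and wider validity conditions are also available [1, 5].

Cerda and Saurin [3] placed this process within coinductive infinitary rewriting, extending the framework of [12]. They proved *compression* for μMALL∞: a reduction of any ordinal length can be replaced with one of length at most ω having the same ends.

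These results concern the existence of limits. Limits are not unique, because a multicut may commute with any of its premises. The unique normal form theorem of infinitary rewriting [15] assumes orthogonality and does not apply.

**Uniqueness up to permutations.** For finite multiplicative-additive proofs, all normal forms agree up to permutations of independent rules [4, 10]. For infinite proofs, the closest results are proof nets for the multiplicative fragment [7, 8], invariance of denotations under cut-elimination [11], and confluence for a circular term calculus without commutative steps [6]. To our knowledge, no syntactic uniqueness theorem is known for μMALL∞ or μLL∞.

One might expect the finite statement to survive once infinitely many permutations are allowed. It does not. Commuting a multicut with the rule & duplicates subproofs, and the copies may then be normalised differently. Undoing the duplication requires the copies to be equal, and in an infinite proof this obstacle can recur at every depth. Two normal forms therefore need not have a common *reduct* under permutations. We show that they always have a common *ancestor*, and that one ancestor serves for all of them.

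**Contributions and organisation of the paper.** Section 2 recalls cut-elimination and gives the counterexample. Section 3 constructs the principal normal form and proves the main result, Theorem 6, for all pre-proofs of μLL∞. As it assumes no validity condition, it also covers those of [1]. Section 4 treats unrestricted transfinite reductions in μMALL∞ and derives the Church–Rosser theorem. It also answers, for cut-free limits, the question of [3] on the effectiveness of compression.

The proofs use classical tools: commutation of independent steps in the spirit of Kahn's networks [14], an induction in the style of Newman's lemma [17], and numerical labels similar to those of the labelled λ-calculus [16]. The labels provide a strategy that is fair and yet independent of the order of earlier steps, so that it treats duplicated subproofs identically.

## 2 Non-wellfounded cut-elimination: Runs and permutations

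### 2.1 The proof system μLL∞

Formulæ are those of propositional linear logic, extended with the dual binders μX.F and νX.F. As in [2], exchange is implicit. An *occurrence* is a formula with an address, which is a finite word. A *sequent* is a finite set of occurrences, none of whose addresses is a prefix of another. If the principal occurrence of a rule has address $x$, its active occurrences in the premises have addresses $x0$ or $x1$.

Four rules constrain or split their context:

$$
\frac{}{\vdash F,F^\perp}\,(\mathrm{ax})\qquad
\frac{}{\vdash 1}\,(1)\qquad
\frac{\vdash\Gamma,F\quad\vdash\Delta,G}{\vdash\Gamma,\Delta,F\otimes G}\,(\otimes)\qquad
\frac{\vdash ?\Gamma,F}{\vdash ?\Gamma,!F}\,(!)
$$

The other logical rules are *sharing* rules. They pass their whole context to each premise.

| Rule | Principal formula | Active formulæ |
|---|---|---|
| ⊤ | ⊤ | no premise |
| ⊥ | ⊥ | none |
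| ⅋ | F ⅋ G | F, G |
| ⊕ᵢ | F₀ ⊕ F₁ | Fᵢ |
| & | F & G | F in one premise, G in the other |
| μ, ν | σX.F, with σ = μ or ν | F[σX.F/X] |
| d | ?F | F |
| w | ?F | none |
| c | ?F | ?F, ?F |

A *multicut* has finitely many premises, called its *components*, and a set of *links*. Each link pairs two dual occurrences in different components, and no occurrence is in two links. The components and links must form a tree. The *conclusions* of the multicut are the unlinked occurrences. An ordinary cut is a multicut with two components. We identify multicuts that differ only in the order of their components or the addresses of linked occurrences.

A *pre-proof* is a possibly infinite derivation in these rules. A *proof* is a pre-proof satisfying the validity condition of [2, 18]: every infinite branch carries a thread that is infinitely often principal and whose outermost infinitely often unfolded fixed point is a ν. We use validity only through Fact 3 and in examples. The system μMALL∞ is the fragment without ! and ?.

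A *cut-free tree* is a pre-proof without multicuts, in which we also allow leaves Ω with arbitrary conclusions. It is *total* if it contains no Ω. We write $T\le T'$, and call $T$ a *prefix* of $T'$, if $T$ results from replacing some subtrees of $T'$ with Ω.

### 2.2 Steps and runs

We recall the multicut steps of [2, 18]. A *box* is a component ending with (!).

**Definition 1.** A *step* $s$ of a multicut $M$ has three parts:

- a *support*, which is a connected set of components;
- an *emission* $E_s$, which is a finite cut-free derivation with $n\ge0$ holes;
- *results* $M^s_1,\dots,M^s_n$, which are multicuts.

It rewrites $M$ into $E_s[M^s_1,\dots,M^s_n]$. It is *silent* if $E_s$ is just a hole, and we then write $M^s$ for its result. There are four kinds of steps.

1. **Merge** (silent). The support is a component that is itself a multicut. It is replaced with its own components and links.

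2. **Key** (silent). The support consists of two components whose principal occurrences are linked, and whose last rules are ⊗/⅋, 1/⊥, ⊕ᵢ/&, μ/ν or !/d. They are replaced with their premises, keeping only the selected premise of &. Dual active occurrences are linked.

3. **Structural.** A component $C$ ends with (c) or (w), its principal occurrence $x$ is linked, and the set $B$ of all components beyond that link consists of boxes. The support is $\{C\}\cup B$, and $C$ is replaced with its premise. For (w), the set $B$ is deleted. For (c), it is replaced with two copies, linked to $x0$ and $x1$, in which each conclusion $e$ lying in $B$ becomes $e0$ and $e1$ respectively. The emission is a stack of rules (w), respectively (c), one for each conclusion lying in $B$, in any order.

4. **Commutation.** The principal occurrence of a component $C$ is a conclusion of $M$. The emission is one instance of the last rule of $C$. The support is $\{C\}$, except for (!).
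   - For a sharing rule, the $i$th result is $M$ with $C$ replaced with its $i$th premise.
   - For (⊗), replacing $C$ with its two premises splits $M$ into two multicuts, which are the results.
   - For (1), $C$ is the only component and there is no result. A multicut consisting of one axiom likewise emits that axiom.
   - For (!), all components must be boxes. They form the support, and $C$ is replaced with its premise.

All non-principal occurrences of a box are ?-formulæ. Hence, in a structural step or a commutation of (!), the principal occurrence of each box other than $C$ is linked in the direction of $C$. All conclusions lying in those boxes are ?-formulæ, so the emissions are well formed.

One further operation is *axiom removal*. If a component is an axiom on $x,y$, and $x$ is linked to $x'$, then the axiom is deleted and $x'$ takes the place of $y$. Removing all removable axioms gives a multicut that does not depend on the order of removal. Every step survives this operation, with the same emission and, up to axiom removal, the same results. In runs we therefore identify a multicut with the one obtained by removing its axioms.

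**Definition 2.** A *run* is a possibly infinite tree labelled with multicuts. Each node either stops, or performs a step and has the results of that step as its children. A run from a pre-proof π starts with the multicut whose only component is π.

The *output* of a run is the cut-free tree obtained by assembling its emissions, with Ω wherever the run stops or continues silently forever. A total output of a run from π is a *normal form* of π.

A run is *fair* if it stops only where no step exists, and no step remains available forever along an infinite branch.

Runs are the reductions of [2, 18], which act on the lowest multicuts, with the scheduling of distinct branches forgotten.

**Fact 3** ([2, 18]). *The output of a fair run from a proof is total, and is a cut-free proof.*

### 2.3 Rule permutations

**Definition 4.** Let $r$ and $r'$ each be a sharing rule or (⊗), acting on distinct occurrences $x$ and $y$ of a sequent. Let $I$ index the premises of $r$ that receive $y$, and let $J$ index the premises of $r'$ that receive $x$. A *permutation* replaces, anywhere in a cut-free tree, one of the following two subtrees with the other:

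- the rule $r$, whose $i$th premise is $r'(U_{ij})_j$ for $i\in I$, and is $S_i$ otherwise;
- the rule $r'$, whose $j$th premise is $r(U_{ij})_i$ for $j\in J$, and is $R_j$ otherwise.

Here $U_{ij}$ is an arbitrary tree $Q_{ij}$ if $i\in I$ and $j\in J$. It is $R_j$ if $j\notin J$, and $S_i$ if $i\notin I$. Both subtrees must be well-formed derivations of the same sequent.

These are the usual permutations of independent rules. Two instances are

$$
\&_x\big(\otimes_y(Q,R),\,\otimes_y(Q',R)\big)\ \leftrightarrow\ \otimes_y\big(\&_x(Q,Q'),\,R\big),
\qquad
\top_x\ \leftrightarrow\ \otimes_y(\top_x,R).
$$

We use three relations on cut-free trees.

- $T\equiv T'$ means that finitely many permutations lead from $T$ to $T'$.
- $T\rightsquigarrow^\omega T'$ means that a strongly convergent sequence of at most ω permutations leads from $T$ to $T'$. This is compressed infinitary rewriting in the sense of [3].
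- $T\sqsubseteq T'$ means that for every finite prefix $o$ of $T$ there is a finite prefix $o'$ of $T'$ with $o\preceq o'$. Here $\preceq$ is the least preorder on *finite* cut-free trees that contains $\le$ and the permutations.

The relations $\equiv$ and $\preceq$ are preserved by finite contexts.

### 2.4 An example: Two rigid normal forms

**Proposition 5.** *There is a circular proof of μMALL∞ with two distinct normal forms, both outputs of fair runs, such that no permutation applies to either. In particular, they have no common reduct under sequences of permutations of any ordinal length.*

*Proof.* Let $A$ be an atom and put

$$G=\nu X.\ ((A\,\&\,A)\otimes X)\ ⅋\ ((A^\perp\,\&\,A^\perp)\otimes X).$$

Applying (ν) and (⅋) to $\vdash G$ gives two tensor occurrences, which we call $x$ and $y$. Write $D$ for any derivation of the form $\&(\mathrm{ax},\mathrm{ax})$. Define a circular derivation of $\vdash G$ by

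$$\pi=\nu\,⅋\,\mathrm{cut}\big(\otimes_x(D,\pi),\ \otimes_y(D,\pi)\big).$$

The cut is on $A^\perp$ and $A$, and the two cut occurrences go to the two derivations $D$. Along every infinite branch a thread unfolds $G$ infinitely often, so π is a proof.

After emitting (ν) and (⅋) and merging the cut, a run may serve either component first. If it emits the tensor and the & of that component before serving the other, it produces one of

$$
\begin{aligned}
L(P;Q,Q')&=\nu\,⅋\,\otimes_x\big(\&(\otimes_y(D,Q),\otimes_y(D,Q')),\,P\big),\\
R(P;Q,Q')&=\nu\,⅋\,\otimes_y\big(\&(\otimes_x(D,Q),\otimes_x(D,Q')),\,P\big).
\end{aligned}
$$

Here $P,Q,Q'$ are the outputs of three further runs from π, which can be chosen independently. Thus the trees

$$N_L=L(N_L;N_L,N_R),\qquad N_R=R(N_L;N_L,N_R)$$

are normal forms of π. Their runs are fair, since every infinite branch returns infinitely often to the multicut with the single component π. The trees differ in their third rule.

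Without (⊤), a permutation needs a rule with a premise whose principal occurrence belongs to the context of that rule. In $N_L$ and $N_R$ this happens only at a rule & whose premises are two tensors. Permuting there requires the right premises of those tensors to be equal, but they are $N_L$ and $N_R$. ∎

These two trees do have a common ancestor. Four permutations lead from $L(P;Q,Q)$ to $R(Q;P,P)$. Hence the normal form $S=L(S;S,S)$ satisfies $S\rightsquigarrow^\omega N_L$ and $S\rightsquigarrow^\omega N_R$. We now show that such an ancestor always exists.

## 3 Principal normal forms

**Theorem 6.** *Every pre-proof π of μLL∞ has a fair run whose output $\mathrm{nf}(\pi)$ has the following properties.*

1. *For every normal form $N$ of π, we have $\mathrm{nf}(\pi)\rightsquigarrow^\omega N$.*
2. *The output $T$ of any run from π satisfies $T\sqsubseteq\mathrm{nf}(\pi)$. If the run is fair, then also $\mathrm{nf}(\pi)\sqsubseteq T$.*

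*If π is a proof, then $\mathrm{nf}(\pi)$ is a cut-free proof.*

Item 1 assumes no fairness. An infinite sequence of permutations can push a rule away to infinity, and this accounts for unfair runs. Item 2 says that nothing is lost in this way when the run is fair.

For example, let $H=\nu X.X$, and cut a proof of $\vdash H,A$ against a proof of $\vdash H,A^\perp$, both of which unfold $H$ forever. A run serving only the first premise never unfolds the second $H$. Its output satisfies item 1, but lies strictly below $\mathrm{nf}(\pi)$ for $\sqsubseteq$.

### 3.1 Independent steps commute

**Lemma 7.** *Distinct steps of a multicut have disjoint supports.*

*Proof.* Consider first a component that is not a box. If it is a multicut, it takes part only in its own merge. Otherwise, its principal occurrence is either a conclusion or linked. In the first case it takes part only in its commutation. In the second, its last rule and that link determine at most one key or structural step.

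Now consider a box. If a commutation of (!) is available, then all components are boxes and exactly one has its principal occurrence among the conclusions. There is then no other step.

Otherwise, the box can only belong to the support of a key or structural step. That support has exactly one component that is not a box. It is the first such component reached from the given box by following the links of principal occurrences. By the first paragraph, it determines the step. ∎

From now on, each component other than an axiom carries a natural number, its *stamp*. The initial component of a run has stamp 0. The *time* $\tau(s)$ of a step is the largest stamp in its support, or 0 for the emission of an axiom. The components that a step introduces, including copies of boxes, receive the stamp $\tau(s)+1$. The others keep their stamps. Stamps do not affect which steps are available.

For distinct steps $s,t$ of $M$, let $I$ be the set of $i$ such that $M^s_i$ contains the support of $t$. Symmetrically, let $J$ be the set of $j$ such that $M^t_j$ contains the support of $s$.

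**Lemma 8.** *For $i\in I$, the step $t$ is available in $M^s_i$ with the same time. For $j\in J$, the same holds for $s$ in $M^t_j$. Moreover:*

1. *For $i\in I$, the following equalities of stamped multicuts hold, as do the symmetric ones:*

$$(M^s_i)^t_j=(M^t_j)^s_i\quad\text{if } j\in J,\qquad (M^s_i)^t_j=M^t_j\quad\text{if } j\notin J.$$

2. *If $s$ is silent, then $t$ has the same emission in $M$ and in $M^s$.*

3. *Let Φ map each stamped multicut to a cut-free tree with the same conclusion. Define $\Phi_{st}=E_s[T_i]_i$, where*

$$T_i=E_t\big[\Phi((M^s_i)^t_j)\big]_j\quad\text{for } i\in I,\qquad T_i=\Phi(M^s_i)\quad\text{otherwise},$$

*and define $\Phi_{ts}$ symmetrically. Then $\Phi_{st}\equiv\Phi_{ts}$. If all values of Φ are finite, these permutations involve only finite trees.*

*Proof.* By Lemma 7, the two supports are disjoint subtrees of $M$. In particular, neither step emits (!), (1) or (ax), since those steps have all of $M$ as their support.

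Each step replaces its own support. It passes the rest of $M$ to all of its results, except that a commutation of (⊗) distributes the subtrees attached to its component between its two results. Thus $I$ contains every index, unless $s$ emits (⊗), in which case it is a singleton. The same holds for $J$.

The availability of $t$ depends only on the last rules in its support, the links inside its support, and the fact that certain occurrences in its support are conclusions. The step $s$ changes none of these. Subsequent axiom removals affect the support of $t$ only at links that leave it. Its stamps are also unchanged, which proves the first assertion.

For $i\in I$ and $j\in J$, both $(M^s_i)^t_j$ and $(M^t_j)^s_i$ are obtained by replacing the two supports with their $i$th and $j$th replacements, keeping the part connected to them, and removing axioms. In both orders, the new components have stamps $\tau(s)+1$ and $\tau(t)+1$.

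If $j\notin J$, then $t$ emits (⊗), and $M^t_j$ consists of the $j$th premise of that tensor with the subtrees attached to it. These do not meet the support of $s$ and are unaffected by $s$. This proves item 1. A silent step preserves the conclusions lying on each side of a tensor and those lying in a set of boxes as in Definition 1(3), which gives item 2.

For item 3, if either step is silent, then items 1 and 2 give $\Phi_{st}=\Phi_{ts}$. If both emit one rule, item 1 shows that the two trees are the two sides of Definition 4, with

$$Q_{ij}=\Phi((M^s_i)^t_j),\qquad R_j=\Phi(M^t_j),\qquad S_i=\Phi(M^s_i).$$

Finally, a stack emitted by a structural step consists of unary sharing rules on conclusions lying in its support. If the other step emits (⊗), these conclusions all go to the same premise. We can therefore move the rules of the stack past the other emission one at a time. Likewise, different orders of one stack differ by permutations. ∎

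### 3.2 The principal run

For $d\in\mathbb N$, let $w_d(M)$ be the multiset of numbers $d-\sigma$, with one for each component of $M$ whose stamp σ is at most $d$. We compare these weights in the multiset ordering, which is well-founded [9].

**Lemma 9.** *We always have $w_d(M^s_i)\le w_d(M)$. The inequality is strict if $\tau(s)\le d$, or if some component of $M$ with stamp at most $d$ is absent from $M^s_i$.*

*Proof.* If $\tau(s)\le d$, the step removes a component of stamp at most $\tau(s)$, and adds only components of stamp $\tau(s)+1$. These contribute smaller numbers or nothing. If $\tau(s)>d$, the added components contribute nothing. ∎

**Definition 10.** For each stamped multicut that has a step, choose once and for all a step of least time, together with an order for its emission. The *principal run* from $M$ always performs the chosen step. Its output is $\mathrm{nf}(M)$, also written $\mathrm{nf}_\infty(M)$.

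For $d\in\mathbb N$, let $\mathrm{nf}_d(M)$ be the output obtained by stopping each branch of this run at its first node without a step of time at most $d$.

The principal run is fair. Indeed, if a step $s$ remained available along an infinite branch, all steps performed there would have time at most $\tau(s)$, contradicting Lemma 9.

By Lemma 9 and König's lemma, $\mathrm{nf}_d(M)$ is a finite prefix of $\mathrm{nf}(M)$. Conversely, any finite prefix of $\mathrm{nf}(M)$ is produced by finitely many steps. It is therefore a prefix of $\mathrm{nf}_d(M)$ for large $d$.

The next lemma is the core of the argument. Any available step can be brought to the root of the principal output by *finitely* many permutations.

**Lemma 11.** *Let $d\in\mathbb N\cup\{\infty\}$, and let $s$ be a step of $M$ with $\tau(s)\le d$. Then*

$$\mathrm{nf}_d(M)\ \equiv\ E_s\big[\mathrm{nf}_d(M^s_i)\big]_i .$$

*If $d$ is finite, the permutations involve only finite trees.*

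*Proof.* Fix a natural number $e\le d$. We prove the statement for all $M$ and all steps of time at most $e$, by induction on $w_e(M)$.

Let $t$ be the chosen step of $M$. Then $\tau(t)\le\tau(s)\le e$, and

$$\mathrm{nf}_d(M)=E_t\big[\mathrm{nf}_d(M^t_j)\big]_j.$$

If $t=s$, we are done, up to reordering a stack. Otherwise, take $\Phi=\mathrm{nf}_d$ in Lemma 8. Then

$$\mathrm{nf}_d(M)\ \equiv\ \Phi_{ts}\ \equiv\ \Phi_{st}\ \equiv\ E_s\big[\mathrm{nf}_d(M^s_i)\big]_i .$$

The first equivalence is the induction hypothesis for $s$ in each $M^t_j$ with $j\in J$. The second is Lemma 8(3). The third is the induction hypothesis for $t$ in each $M^s_i$ with $i\in I$. Both uses of the hypothesis are justified by Lemma 9 and the preservation of times. ∎

The obstacle of Proposition 5 disappears in the middle equivalence. The subtrees that have to be equal are values of Φ at the same stamped multicut.

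**Lemma 12.** *For every $d\in\mathbb N$ and every step $s$ of $M$, we have $\mathrm{nf}_d(M)\preceq E_s[\mathrm{nf}_d(M^s_i)]_i$.*

*Proof.* We use induction on $w_d(M)$. If $\tau(s)\le d$, apply Lemma 11. If $M$ has no step of time at most $d$, the left side is Ω.

Otherwise, the chosen step $t$ differs from $s$ and has time at most $d$. With $\Phi=\mathrm{nf}_d$, we obtain

$$\mathrm{nf}_d(M)\ \preceq\ \Phi_{ts}\ \equiv\ \Phi_{st}\ \equiv\ E_s\big[\mathrm{nf}_d(M^s_i)\big]_i$$

by the induction hypothesis, Lemma 8(3), and Lemma 11 applied to $t$, respectively. All the trees involved are finite. ∎

*Proof of Theorem 6.* We take the principal run from π. The last assertion follows from Fact 3.

*Item 1.* Consider a run from π with total output $N$, and let $M_v$ be its stamped multicut at a node $v$. Since $N$ is total, from $v$ the run performs finitely many silent steps and then a non-silent one. Let $E$ be the emission of that step and $v_1,\dots,v_n$ its children. Applying Lemma 11 with $d=\infty$ to each of these steps gives

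$$\mathrm{nf}(M_v)\equiv E\big[\mathrm{nf}(M_{v_1}),\dots,\mathrm{nf}(M_{v_n})\big].$$

Starting from $\mathrm{nf}(\pi)$, perform these permutations for the root, then for its finitely many successors $v_i$, and so on in rounds. Every round is finite. After $k$ rounds, the current tree agrees with $N$ at all depths less than $k$, and all later permutations occur at depth at least $k$. The sequence therefore has length at most ω and converges strongly to $N$.

*Item 2.* Let $o$ be a finite prefix of $T$. It is a prefix of the output $o'$ of some finite initial part of the run. Choose $d$ at least as large as all the times in that part. By repeated use of Lemma 11, $\mathrm{nf}_d(\pi)$ is related by finite permutations to the tree obtained from $o'$ by replacing each leaf Ω with the corresponding $\mathrm{nf}_d(M_v)$. Hence $o\preceq\mathrm{nf}_d(\pi)$, which proves $T\sqsubseteq\mathrm{nf}(\pi)$.

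Now suppose that the run is fair, and fix $d\in\mathbb N$. Stop each branch at its first node without a step of time at most $d$. We claim that what remains is finite.

Otherwise, König's lemma gives an infinite branch on which every node has such a step. By fairness, each of these steps eventually ceases to be available. By Lemma 8, this happens only when it is performed or when its support is absent from the next node. In either case $w_d$ strictly decreases. Since $w_d$ never increases, we obtain an infinite descent, which is impossible.

Let $o'$ be the output of the stopped run. It is a finite prefix of $T$, and $\mathrm{nf}_d(M_v)=\Omega$ at every stopping node $v$. Repeated use of Lemma 12 gives $\mathrm{nf}_d(\pi)\preceq o'$. As $d$ is arbitrary, $\mathrm{nf}(\pi)\sqsubseteq T$. ∎

### 3.3 Data and codata

Call a sequent a *data sequent* if it consists of one formula containing neither ⅋ nor ?. Booleans, natural numbers, lists, streams and infinite trees are examples.

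**Corollary 13.** *If the conclusion of a pre-proof is a data sequent, then all its fair runs have the same output. If it has a normal form, that normal form is unique and every fair run produces it.*

*Proof.* Every sequent in a cut-free tree with such a conclusion has at most one formula, so no permutation applies. Thus $\rightsquigarrow^\omega$ is equality and $\sqsubseteq$ is the prefix order. Apply Theorem 6. ∎

## 4 Transfinite cut-elimination in μMALL∞

Runs act only on the lowest multicuts. Composing programs calls for more: one may normalise a subproof, in ω steps, before using it. We now allow all such reductions. Throughout this section, pre-proofs belong to μMALL∞.

**Definition 14.** Write $\pi\to\pi'$ if $\pi'$ is obtained by applying, anywhere in π, a step, an axiom removal, or a *regrouping*. A regrouping undoes a merge, or inserts or erases a multicut with one component.

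Write $\pi\to^\infty\pi'$ if there is a sequence $(\pi_\alpha)_{\alpha\le\gamma}$ from π to $\pi'$ with the following properties:

- $\pi_\alpha\to\pi_{\alpha+1}$ for all $\alpha<\gamma$;
- for each limit ordinal $\lambda\le\gamma$ and each depth $d$, all sufficiently late $\pi_\alpha$ with $\alpha<\lambda$ agree with $\pi_\lambda$ up to depth $d$.

This includes the strongly convergent reductions of [3], with exchange made implicit. The usual steps on binary cuts, including the commutation of two cuts, are composites of these operations.

**Theorem 15.** *If $\pi\to^\infty N$ and $N$ is cut-free, then $N$ is the output of a run from π. Consequently $\mathrm{nf}(\pi)\rightsquigarrow^\omega N$. Such a run can be computed from π and $N$ alone.*

For computability, a pre-proof is given by an algorithm returning the rule at each position. The run, scheduled level by level, is a strongly convergent reduction of length at most ω. So for cut-free limits, compression is effective even when no description of the original reduction is supplied.

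Let $\mathrm{Out}(M)$ be the set of outputs of finite runs from $M$. In μMALL∞ a step emits at most one rule. Hence every finite prefix of the output of a run from $M$ belongs to $\mathrm{Out}(M)$.

**Lemma 16.** *Let $s$ be a step of $M$.*

1. *If $s$ is silent, then $\mathrm{Out}(M)=\mathrm{Out}(M^s)$.*
2. *If $s$ emits $r$ and $r(o_1,\dots,o_n)\in\mathrm{Out}(M)$, then $o_i\in\mathrm{Out}(M^s_i)$ for every $i$.*

*Proof.* In item 1, the inclusion from right to left is immediate. For the other, use induction on a finite run from $M$. The cases in which it stops at once or starts with $s$ are clear.

Suppose that it starts with $t\ne s$, and let $o_j\in\mathrm{Out}(M^t_j)$ be the outputs of its subruns. By Lemma 8, $t$ is a step of $M^s$ with the same emission. Its $j$th result is either $M^t_j$ or $(M^t_j)^s$. In both cases that result has $o_j$ as an output, by the induction hypothesis in the second case.

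In item 2, there is nothing to prove if $n=0$. Otherwise, a run producing $r(o_1,\dots,o_n)$ starts with silent steps, followed by a step emitting $r$. The step $s$ remains available through the silent steps. It must be the emitting step, since they have the same principal occurrence. By Lemma 8(1), the $i$th result of that step is reachable from $M^s_i$ by silent steps. Thus $o_i\in\mathrm{Out}(M^s_i)$. ∎

**Lemma 17.** *If $\pi\to^\infty\pi'$, then $\mathrm{Out}(\pi')\subseteq\mathrm{Out}(\pi)$.*

*Proof.* Write $K[P]$ for a multicut with a distinguished component $P$. If $P$ is itself a multicut, write $K\cup P$ for the result of merging it. We first prove

$$P\to P'\quad\Longrightarrow\quad\mathrm{Out}(K[P'])\subseteq\mathrm{Out}(K[P])$$

for all $K,P,P'$, by induction on a finite run from $K[P']$.

Suppose that $P\to P'$ acts at the root of $P$ and is a silent step, an axiom removal or a regrouping. We count emissions of (ax) and (1) as regroupings, since they only erase a multicut with one component. Then $K[P]$ and $K[P']$ lead by silent steps to a common multicut, and Lemma 16(1) applies.

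In the remaining cases, neither $P$ nor $P'$ is an axiom. If the run stops at once, its output is Ω and there is nothing to prove. Otherwise, let $t$ be its first step. There are three cases.

- *The support of $t$ does not contain $P'$.* Then $t$ is a step of $K[P]$ with the same emission. Corresponding results are equal or have the form $K'[P]$ and $K'[P']$. Apply the induction hypothesis.

- *The support contains $P'$, and $P\to P'$ acts inside a premise of $P$.* The two components have the same last rule, so $t$ is again a step of $K[P]$ with the same emission. There are no structural steps, so no result contains two copies of a premise. Corresponding results are therefore equal or differ by one reduction in one component. Apply the induction hypothesis.

- *The support contains $P'$, and $P\to P'$ is a commutation at the root.* Then $P'=r(P_1,\dots,P_n)$, where the multicut $P$ has a component $C$ ending with $r$ on an occurrence $x$. The step $t$ is a commutation or a key step at $x$. In $K\cup P$, the component $C$ permits the same kind of step at $x$, with the same emission.

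  Its results are those of $t$ after merging the multicuts $P_i$. Indeed, for a sharing rule, $P_i$ is $P$ with $C$ replaced with its $i$th premise. For (⊗), the multicuts $P_1,P_2$ are the two halves into which $P$ splits. Lemma 16(1) concludes this case.

Taking $K$ with no other component proves the lemma for one reduction step. The general statement follows by transfinite induction, for which only limit stages remain to be checked.

A finite run from $\pi_\lambda$ inspects $\pi_\lambda$ only up to some finite depth. Some $\pi_\alpha$ with $\alpha<\lambda$ agrees with it up to that depth, and therefore admits a run with the same output. This output belongs to $\mathrm{Out}(\pi_0)$ by the induction hypothesis. ∎

*Proof of Theorem 15.* Every finite prefix of $N$ belongs to $\mathrm{Out}(N)$, and hence to $\mathrm{Out}(\pi)$ by Lemma 17. We build a run while maintaining the following invariant for the current multicut $M$ and the current subtree $N'$ of $N$:

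> Every finite prefix of $N'$ belongs to $\mathrm{Out}(M)$.

Write $N'=r(N_1,\dots,N_n)$. Since $r(\Omega,\dots,\Omega)\in\mathrm{Out}(M)$, some finite sequence of silent steps leads to a multicut in which a step emits $r$. Find any such sequence by exhaustive search, and perform it and then that step.

By Lemma 16(1), the silent steps preserve the invariant. By Lemma 16(2), the invariant then holds for the $i$th result and $N_i$. Continuing in every result gives a run with output $N$. The search is effective, because the finitely many steps of a multicut are determined by its links and the last rules of its components. Finally, apply Theorem 6(1). ∎

**Corollary 18** (Church–Rosser). *Let π and $\pi'$ be proofs of μMALL∞.*

1. *If $\pi\to^\infty\pi'$, then $\mathrm{nf}(\pi)\rightsquigarrow^\omega\mathrm{nf}(\pi')$.*
2. *If two cut-free proofs are connected by a finite zigzag of reductions $\to^\infty$ between proofs, then they are connected by a finite zigzag of $\rightsquigarrow^\omega$ between cut-free proofs. If their conclusion is a data sequent, they are equal.*

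*Proof.* By Fact 3, $\mathrm{nf}(\pi')$ is total, so scheduling its run level by level gives $\pi'\to^\infty\mathrm{nf}(\pi')$. Hence $\pi\to^\infty\mathrm{nf}(\pi')$, and Theorem 15 gives item 1.

For item 2, apply item 1 to each reduction in the zigzag. A cut-free proof $N$ satisfies $\mathrm{nf}(N)=N$. On data sequents no permutation applies. ∎

In particular, composition is associative up to permutations. Given three composable cut-free proofs, either cut may be normalised completely before the other. Both results are obtained by $\rightsquigarrow^\omega$ from the principal normal form of the ternary multicut.

## 5 Conclusion and further work

We have established three results.

1. Fair normal forms of a non-wellfounded proof need not be joinable by rule permutations, whatever ordinal length is allowed.
2. In μLL∞, all normal forms of multicut reduction descend from one principal normal form in at most ω permutations. The fair ones have the same finite approximations.
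3. In μMALL∞, the principal normal form also accounts for every transfinite reduction to a cut-free limit. This yields the Church–Rosser property and effective compression for such reductions.

Two questions remain open. For exponentials we have treated only reductions of the lowest multicuts, as in [18]. A structural step in an inner multicut can emit rules that no run emits, so Lemma 17 does not extend as stated. We have also not shown that composition respects the equivalence generated by $\rightsquigarrow^\omega$. Together with the associativity above, this would give a category of non-wellfounded cut-free proofs modulo permutations.
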